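\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}

\begin{document}

\title{Bipartite Nonlocality at Linear Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two separated players want to reproduce a given nonsignaling correlation from shared randomness and Popescu-Rohrlich (PR) boxes. Forster and Wolf showed that any accuracy can be reached. Their protocol uses a number of boxes that is superexponential in the number of outputs, and they asked whether exponentially many suffice. In the first part of this article we show that linearly many suffice. If one player has $n$ inputs and $d$ outputs, then $O(nd\log^3(2/\e))$ boxes achieve error $\e$, whatever the alphabets of the other player. In the second part we show that the dependence on $n$ and $d$ is essentially optimal. An explicit correlation requires $\Omega(nd/\log\log d)$ boxes at a small constant error, and $\Omega(nd)$ if the boxes are used in a prearranged order. When $d$ is a power of two, its zero-error cost under arbitrary wirings lies between $nd/10$ and $5nd$.
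\end{abstract}

\maketitle

\section{Introduction}

Measurements on separated quantum systems can produce statistics that shared classical information does not explain~\cite{bell,chsh}. Such statistics cannot carry messages, so they belong to the larger family of nonsignaling correlations. If the members of this family are treated as resources~\cite{blmppr}, one would like to express them all in a common unit, as one expresses entanglement in singlets. The standard candidate is the Popescu-Rohrlich (PR) box~\cite{pr}.

The question can be phrased as a game. Alice and Bob are told a target correlation and agree on a strategy. They are then separated, receive one input each, and must produce outputs with the prescribed joint distribution. They may use shared randomness and PR boxes, but they may not communicate. Which targets can they reach, and how many boxes do they need?

PR boxes reproduce all targets with binary outputs exactly~\cite{vandam,bp,jm}, and they approximate all targets with binary inputs~\cite{blmppr}. For some targets no finite number of boxes gives zero error~\cite{dupuis}. Forster and Wolf~\cite{fw} settled the first question by showing that every bipartite target can be approximated. If the probabilities of the target are multiples of $1/d$ and each player has at most $n$ inputs, their protocol reaches error $\e$ with
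\begin{equation}\label{eq:fw}
\Bigl\lceil\log_{3/2}\frac{d^2}{\e}\Bigr\rceil^{d}\,\frac{d!}{2}\,n
\end{equation}
boxes. They asked whether the dependence on $d$ can be made at most exponential.

We know of no later improvement of~(\ref{eq:fw}) for general targets. The existing cost results mostly concern binary outputs. Kaplan, Kerenidis, Laplante and Roland~\cite{kklr} related the number of boxes needed for a Boolean function to its rank and its communication complexity. Tang, Wang and Bai~\cite{twb} recently simulated binary measurements on any two-qubit state with finitely many boxes. The closest work in technique is that of Bodor, K\'alm\'an and Koniorczyk~\cite{bkk}. They obtained error-free interconversions of two-input boxes by letting the players use their boxes in different orders.

Here we determine the worst-case cost at small fixed error almost completely. We first replace~(\ref{eq:fw}) by $10nd\lceil\log_2(1/\e)\rceil$, which answers the question of Forster and Wolf (Theorem~\ref{thm:rational}). We then remove the common denominator from the bound. Every target in which one player has $n$ inputs and $d$ outputs costs $O(nd\log^3(2/\e))$ boxes (Theorem~\ref{thm:general}). In the other direction, we give a target with these parameters that needs $(n-1)d/5$ boxes at zero error (Theorem~\ref{thm:exact}). At a small constant error it still needs $\Omega(nd/\log\log d)$ boxes. The factor $\log\log d$ disappears if the boxes are used in a prearranged order, as they are in our protocols and in~\cite{fw} (Theorem~\ref{thm:approx}). As a consequence, no bounded number of PR boxes can replace one bit of communication, even approximately and for nonsignaling targets (Corollary~\ref{cor:bit}).

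\section{Preliminaries}

We write $[m]=\{0,\dots,m-1\}$, and logarithms are binary. An integer $z\in[2^w]$ is identified with its string of bits, bit $0$ being the least significant. An {\em aligned block} of length $2^i$ is a set of integers that agree in all bits except the lowest $i$, which take all values. Constants hidden in $O$, $\Omega$ and $\Theta$ are absolute unless stated otherwise.

A {\em system} $P$ is a family of distributions $P^{xy}(a,b)$ on outputs $(a,b)\in\mathcal A\times\mathcal B$, indexed by inputs $(x,y)\in\mathcal X\times\mathcal Y$. All four sets are finite. Systems are nonsignaling: Alice's marginal $P_A^x$ does not depend on $y$, and Bob's marginal $P_B^y$ does not depend on $x$. As in~\cite{fw}, the distance between two systems is
\[
\delta(S,P)=\max_{x,y}\frac12\sum_{a,b}|S^{xy}(a,b)-P^{xy}(a,b)|.
\]
Throughout, $\mathcal Y=[n]$ with $n\ge2$. A system with $n=1$ needs only shared randomness.

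\subsection{Simulation protocols}

A PR box takes a bit $u$ from Alice and a bit $v$ from Bob. It returns a fair bit $r$ to Alice and $r\oplus uv$ to Bob. Each end answers as soon as it is used.

We work with the adaptive protocols of~\cite{fw}. The players share a random value $\lambda$, which also contains any private coins, and $k$ PR boxes. Each player repeatedly chooses an unused box and an input for it, as a function of everything he or she has seen. After using all boxes the player announces an output. The two players need not use the boxes in the same order.

Since the boxes are nonsignaling, the statistics can be computed as if Alice went first. Her box outputs are then independent fair bits. Once $\lambda$ and her box inputs and outputs are known, Bob's entire run is determined for every $y$.

\begin{definition}[cost]
The cost $N_\e(P)$ is the least $k$ such that some protocol with $k$ PR boxes simulates a system $S$ with $\delta(S,P)\le\e$.
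\end{definition}

We call a protocol {\em scheduled} if each player uses the boxes in an order that depends only on $\lambda$. The two orders may differ, and the box inputs may still be chosen adaptively.

\subsection{A hard target}

Our lower bounds concern a member of the class of permutation systems of~\cite{fw}.

\begin{ex}\label{ex:hard}
Let $n,d\ge2$. In the system $D_{n,d}$, Alice's input is a tuple $x=(\pi_1,\dots,\pi_{n-1})$ of permutations of $[d]$, and Bob's input is $y\in[n]$. The output $a$ is uniform on $[d]$, and $b=\pi_y(a)$, where $\pi_0$ is the identity.
\end{ex}

\subsection{Computing on shares}

The players hold {\em shares} of a string $z$ if Alice holds $\alpha$, Bob holds $\beta$, and $z=\alpha\oplus\beta$. The following operations are standard~\cite{vandam,bp,bblmtu}, and go back to secure computation~\cite{gmw}.

\begin{enumerate}
\item Negations and XORs of shared bits need no boxes.
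\item An AND of two shared bits needs two boxes, one for each mixed term of $(\alpha\oplus\beta)(\alpha'\oplus\beta')$. Adding or comparing two shared $i$-bit numbers therefore needs at most $2i$ boxes, because each carry or borrow is a majority of three bits and takes one AND.
\item Suppose that Alice knows tables $T_y:[2^q]\to[2^\ell]$ for all $y\in[n]$. A {\em lookup} turns shares of $z$ into shares of $T_y(z)$, where $y$ is Bob's input, with $\ell n2^q$ boxes. There is one box for each output bit and each pair $(y',\beta')$. Alice enters that bit of $T_{y'}(\alpha\oplus\beta')$, and Bob enters $1$ exactly if $(y',\beta')=(y,\beta)$. Each player XORs the answers that belong to the same output bit.
\end{enumerate}

Bob's actions in these subprotocols do not require knowledge of Alice's tables. Their correctness uses only the relation between the inputs and outputs of each box. It is therefore unaffected by when either player carries out his or her part.

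\section{A simulation of linear cost}\label{sec:upper}

The simulation is built from one reversible circuit, which the players traverse in opposite directions. Bob learns the input of the circuit and Alice learns its output, one bit at a time (Lemma~\ref{lem:cross}). Each output bit is produced by a stage that splits the possible values of a register into two halves (Lemmas~\ref{lem:split} and~\ref{lem:sparse}). Alice programs the next stage only for the half that has occurred, so the table sizes decrease geometrically. The stages together let the players pick matching entries from two lists (Lemma~\ref{lem:lists}), and any target can be encoded in such lists.

\subsection{Running a circuit in two directions}

A {\em gate} on a register of $w$ bits adds a {\em control} bit, modulo $2$, to one {\em target} bit. The control is a function of the other bits, of $y$, and of tables known to Alice. We require that shares of the control can be computed by a fixed subprotocol. The cost of the gate is the cost of that subprotocol.

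Given gates $G_1,\dots,G_T$, each with its own boxes, and a shared string $\lambda\in[2^w]$, the players proceed as follows.

\begin{enumerate}
\item Alice starts with the string $0$ and handles the gates in the order $G_1,\dots,G_T$. She may choose the tables for a gate when she reaches it.
\item Bob starts with the string $\lambda$ and handles the gates in the order $G_T,\dots,G_1$.
\item To handle a gate, a player runs the subprotocol for its control, using his or her current string as the share of the non-target bits. The player then adds the resulting share to the target bit of that string.
\end{enumerate}

This is a crossed wiring in the sense of~\cite{bkk}. Let $\alpha^{(t)}$ be Alice's string after she has handled $G_1,\dots,G_t$. Let $\beta^{(t)}$ be Bob's string after he has handled $G_T,\dots,G_{t+1}$. We call $z^{(t)}=\alpha^{(t)}\oplus\beta^{(t)}$ the {\em register} at position $t$.

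\begin{lem}\label{lem:cross}
In every run, $z^{(t)}=G_t(z^{(t-1)})$ for all $t$. Bob finishes knowing $z^{(0)}$. After handling $G_t$, Alice knows every bit of $z^{(t)}$ that is not the target of a later gate.
\end{lem}

\begin{proof}
Alice enters the subprotocol of $G_t$ with $\alpha^{(t-1)}$, and Bob enters it with $\beta^{(t)}$. Outside the target bit we have $\beta^{(t)}=\beta^{(t-1)}$. The players therefore supply shares of the non-target bits of $z^{(t-1)}$ and obtain shares of the control. These two shares are the changes in the target bit between $\alpha^{(t-1)}$ and $\alpha^{(t)}$, and between $\beta^{(t-1)}$ and $\beta^{(t)}$. This gives the first claim.

The second claim holds because $\alpha^{(0)}=0$. For the third, $\beta^{(t)}$ agrees with $\lambda$ in every bit that no later gate targets.
\end{proof}

\subsection{Splitting a register}

For $Z\subseteq[2^j]$ let $c(m)=|Z\cap[m]|$ and $\bar c(m)=m-c(m)$. Define a permutation of $[2^j]$ by
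\[
\sigma_Z(z)=\begin{cases}
c(z)&\text{if }z\in Z,\\
2^j-1-\bar c(z)&\text{otherwise}.
\end{cases}
\]
It moves $Z$ to the beginning in increasing order, and the complement to the end in decreasing order. Routing such permutations through butterfly networks is a known technique~\cite{knuth,hl}. What matters here is that short tables describe the routing.

\begin{lem}\label{lem:split}
If Alice knows sets $Z_y\subseteq[2^j]$ for $y\in[n]$, then $\sigma_{Z_y}$ can be realized by $j$ gates of total cost at most $(2n+1)2^j$.
\end{lem}

\begin{proof}
We drop the index $y$ and write $\sigma=\sigma_Z(z)$. Let $0\le i<j$. Consider the aligned block of length $2^{i+1}$ that contains $z$, and let $m$ be the first element of its upper half. Then $m\equiv2^i$ modulo $2^{i+1}$, and so, modulo $2^{i+1}$,
\[
\sigma-c(m)\equiv\begin{cases}
c(z)-c(m)&\text{if }z\in Z,\\
2^i-1-(\bar c(z)-\bar c(m))&\text{otherwise}.
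\end{cases}
\]
In each case the difference of counts on the right lies between $0$ and $2^i-1$ if $z\ge m$. It lies between $-2^i$ and $-1$ if $z<m$, since $z$ itself is then counted at $m$ but not at $z$. Hence bit $i$ of $(\sigma-c(m))\bmod 2^{i+1}$ equals $1\oplus z_i$. Writing out the borrow in this subtraction gives
\begin{equation}\label{eq:gate}
\sigma_i=z_i\oplus1\oplus c(m)_i\oplus
\mathbf 1\bigl[\sigma\bmod2^i<c(m)\bmod2^i\bigr].
\end{equation}

We apply one gate for each $i=0,\dots,j-1$, in this order, replacing $z_i$ by $\sigma_i$. When gate $i$ is reached, the lower bits of the register hold $\sigma\bmod2^i$. The higher bits are still those of $z$, and they determine $m$. Thus~(\ref{eq:gate}) defines a gate.

Its control needs one comparison of $i$-bit numbers and one lookup of $c(m)\bmod2^{i+1}$ in a table with $2^{j-i-1}$ entries. The comparisons cost $j(j-1)\le2^j$ boxes in total. The lookups cost at most
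\[
n\sum_{i\ge0}(i+1)2^{j-i-1}=2n\,2^j.\qedhere
\]
\end{proof}

For high accuracy we will use a large register, while the sets $Z_y$ consist of few intervals. The next two lemmas compress the tables in this situation. The first follows the level-by-level representation of trees by rank queries~\cite{jacobson}.

\begin{lem}\label{lem:rank}
Let $L$ be a power of two, and let $2^j\le2^{\ell+1}L$ for an integer $\ell\ge0$. Suppose that Alice knows sets $E_y\subseteq[2^j]$ with $|E_y|<L$. From shares of $m\in[2^j]$, the players can compute shares of the rank $|E_y\cap[m]|$ and of $\mathbf 1[m\in E_y]$ with $O(nL(\ell+1))$ boxes.
\end{lem}

\begin{proof}
First, $O(n2^j)$ boxes suffice for sets of any size. The rank equals $\sum_i m_i\nu_i$, where $\nu_i$ counts the elements of $E_y$ in the lower half of the aligned block of length $2^{i+1}$ containing $m$. Looking up all $\nu_i$ costs at most $2n2^j$ boxes, as above. The arithmetic costs $O(j^2)$, and membership is one more lookup. This covers the case $2^j\le2L$, and in particular $\ell=0$.

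Otherwise we use induction on $\ell$, again dropping $y$. Let $E'=\{\lfloor e/2\rfloor:e\in E\}$, and let $r'$ be its rank function. The players compute shares of $r'(\lfloor m/2\rfloor)$ and of $\mu=\mathbf 1[\lfloor m/2\rfloor\in E']$. With $e_0$ and $m_0$ denoting lowest bits, put
\begin{align*}
E''&=\{2r'(\lfloor e/2\rfloor)+e_0:e\in E\}\subseteq[2L],\\
m''&=2r'(\lfloor m/2\rfloor)+\mu m_0.
\end{align*}
The map from $E$ to $E''$ is increasing, and $e<m$ holds exactly if the image of $e$ is less than $m''$. So the rank of $m$ in $E$ is the rank of $m''$ in $E''$. Moreover, $m\in E$ exactly if $\mu=1$ and $m''\in E''$. By the first paragraph, these steps cost $O(nL)$ further boxes.
\end{proof}

\begin{lem}\label{lem:sparse}
Suppose that each $Z_y$ is a union of at most $d$ intervals, and that $2^j\le2^\rho d$ for an integer $\rho\ge1$. Then the gates of Lemma~\ref{lem:split} can be implemented at total cost $O(nd\rho^2+j^2)$.
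\end{lem}

\begin{proof}
The comparisons are unchanged. For $i\ge\rho$ we also keep the lookups, which cost at most
\[
n\sum_{i\ge\rho}(i+1)2^{j-i-1}=n(\rho+2)2^{j-\rho}\le nd(\rho+2).
\]
It remains to compute $c(m)\bmod2^{i+1}$ for each $i<\rho$ with $O(nd\rho)$ boxes.

Let $E_y$ contain those $e\in\{1,\dots,2^j-1\}$ for which exactly one of $e-1$ and $e$ lies in $Z_y$. Then $|E_y|\le2d$. By Lemma~\ref{lem:rank}, with $2d<L\le4d$ and $\ell=\rho$, shares of the rank of $m$ in $E_y$ cost $O(nd\rho)$ boxes. This rank and $y$ determine the largest element $e$ of $(E_y\cap[m])\cup\{0\}$. Membership in $Z_y$ is constant on $\{e,\dots,m-1\}$, so
\[
c(m)=(c(e)-\theta e)+\theta m,\qquad\theta=\mathbf 1[e\in Z_y].
\]
One lookup, indexed by the rank, gives shares of $\theta$ and of $(c(e)-\theta e)\bmod2^{i+1}$. It costs $O(nd\rho)$ boxes, and the remaining arithmetic costs $O(\rho)$.
\end{proof}

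\subsection{Matching two lists}

Let $M=2^w$. A {\em list} is a function from $[M]$ to a set of labels. It is {\em sorted} if each label occupies an interval. We now apply the splitting recursively, as in a wavelet tree~\cite{ggv}.

\begin{lem}\label{lem:lists}
Suppose that for each $y\in[n]$ both players know a sorted list $h_y$, and that Alice knows a rearrangement $g_y$ of $h_y$. There is a scheduled protocol that gives Alice a uniformly random $i\in[M]$ and gives Bob the label $g_y(i)$. It uses at most $5nM$ boxes. If there are at most $d$ labels and $M\le2^\rho d$ for an integer $\rho\ge1$, then $O(nd\rho^3)$ boxes suffice.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:cross} with a uniformly random $\lambda$. The circuit has stages $j=w,w-1,\dots,1$, listed in Alice's order. Stage $j$ applies a permutation $\sigma_{Z_y}$ to the lowest $j$ bits. Bit $j-1$ is never a target afterwards, so Alice learns it at the end of the stage. She takes the final register as $i$. Bob outputs $h_y(z^{(0)})$.

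Before stage $j$, the bits that Alice has learned confine $i$ to an aligned block $I$ of length $2^j$. We maintain the following invariant. For every $y$, Alice knows a sorted rearrangement $h_y^j$, indexed by $[2^j]$, of the restriction of $g_y$ to $I$. For Bob's actual input $y$, the value of $h_y^j$ at the lowest $j$ bits of the register is Bob's output. For $j=w$ this holds with $h_y^w=h_y$.

Let $I_0$ and $I_1$ be the lower and upper halves of $I$. For each label $b$, Alice puts into $Z_y$ the first positions of $b$ in $h_y^j$, as many as there are occurrences of $b$ in $g_y$ on $I_0$. Then $|Z_y|=2^{j-1}$, and $Z_y$ consists of at most one interval per label. The permutation $\sigma_{Z_y}$ maps $Z_y$ and its complement monotonically onto the two halves of $[2^j]$. Hence, for $\theta\in\{0,1\}$, the list
\[
u\mapsto h_y^j\bigl(\sigma_{Z_y}^{-1}(\theta2^{j-1}+u)\bigr),\qquad u\in[2^{j-1}],
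\]
is a sorted rearrangement of $g_y$ on $I_\theta$. Alice takes it as $h_y^{j-1}$, where $\theta$ is the bit she learns. This preserves the invariant. At $j=0$ the invariant says that Bob outputs $g_y(i)$.

The bit learned in stage $j$ is the XOR of a bit of Alice's string with $\lambda_{j-1}$. She has not used $\lambda_{j-1}$ before, and her box outputs are independent of $\lambda$. The bit is thus fair given her past, and $i$ is uniform.

By Lemma~\ref{lem:split}, the total cost is at most $(2n+1)2^{w+1}\le5nM$. For the last claim, the stages with $2^j\le d$ cost $O(nd)$ together. At most $\rho$ stages remain. By Lemma~\ref{lem:sparse}, each costs $O(nd\rho^2+w^2)$, and $w^2\le(\rho+\log d)^2=O(d\rho^2)$.
\end{proof}

\subsection{From PR boxes to arbitrary systems}

We first treat the parameters of~(\ref{eq:fw}).

\begin{thm}\label{thm:rational}
Let $P$ be a system in which Bob has $n$ inputs and all probabilities are multiples of $1/d$. For $0<\e<1$,
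\[
N_\e(P)\le10\,nd\,\lceil\log(1/\e)\rceil.
\]
If $d$ is a power of two, then $N_0(P)\le5nd$.
\end{thm}

\begin{proof}
We encode $P$ by the relabeling used in~\cite{fw}. On input $x$, Alice writes down $a_0,\dots,a_{d-1}$, in which each $a$ occurs $dP_A^x(a)$ times. For each $y$ she chooses $g_y$ so that each pair $(a,b)$ occurs $dP^{xy}(a,b)$ times among the pairs $(a_i,g_y(i))$. This is possible because her marginal does not depend on $y$. The label $b$ then occurs $dP_B^y(b)$ times in $g_y$. So the sorted version $h_y$ does not depend on $x$, and Bob knows it.

If $d$ is a power of two, the players apply Lemma~\ref{lem:lists} and output $a_i$ and $g_y(i)$. Otherwise they pad all lists with a new label $\bot$ up to the next power of two, $M<2d$. A run then costs at most $10nd$ boxes. With probability less than $1/2$ both players obtain $\bot$. In the remaining case their outputs have exactly the distribution $P^{xy}$. They perform $\lceil\log(1/\e)\rceil$ independent runs and use the first successful one.
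\end{proof}

The denominator can be far larger than the alphabets, and irrational systems have none. The main result of this section depends on the alphabets alone.

\begin{thm}\label{thm:general}
For every bipartite system $P$ and every $0<\e<1$,
\begin{align}
N_\e(P)&=O\bigl(|\mathcal Y|\,|\mathcal B|\log^3(2/\e)\bigr),\label{eq:up1}\\
N_\e(P)&\le\frac{10}{\e^2}\min(|\mathcal X|,|\mathcal Y|)\min(|\mathcal A|,|\mathcal B|).\label{eq:up2}
\end{align}
Both bounds are attained by scheduled protocols.
\end{thm}

\begin{proof}
Let $p$ be a distribution on $d$ points, and let $M$ be the power of two with $d/\e^2\le M<2d/\e^2$. Round each number $Mp(b)$ up or down to an integer, by a fixed rule, so that the sum remains $M$. We call the result the {\em rounded histogram} of $p$. Among $M$ independent samples from $p$, the number of occurrences of $b$ deviates from $Mp(b)$ by at most $\sqrt{Mp(b)}$ on average. The samples can therefore be given the rounded histogram by changing, on average, at most
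\begin{equation}\label{eq:round}
\frac12\sum_b\Bigl(\sqrt{Mp(b)}+1\Bigr)\le\frac{\sqrt{dM}+d}2\le\e M
\end{equation}
of them.

Take $d=|\mathcal B|$, and let $h_y$ be a sorted list with the rounded histogram of $P_B^y$. Alice draws $a_0,\dots,a_{M-1}$ independently from $P_A^x$. For every $y$ and $i$ she independently draws $b_{y,i}$ from $P^{xy}(\,\cdot\,|a_i)$. For fixed $y$ these are independent samples from $P_B^y$. She changes as few of them as possible to obtain a rearrangement $g_y$ of $h_y$. The players apply Lemma~\ref{lem:lists} and output $a_i$ and $g_y(i)$.

The index $i$ is uniform whatever the samples are. Hence $(a_i,b_{y,i})$ has distribution $P^{xy}$, and by~(\ref{eq:round}) we have $g_y(i)\ne b_{y,i}$ with probability at most $\e$. With $\rho=\lceil\log(2/\e^2)\rceil$ we obtain~(\ref{eq:up1}). The cost is also at most $5nM\le10n|\mathcal B|/\e^2$.

Now take $d=|\mathcal A|$. For each $y$, the players draw $M$ independent samples from $P_B^y$ with shared randomness and sort them into $h_y$. To each sample $b$ Alice attaches an $a$ drawn from $P^{xy}(\,\cdot\,|b)$. She changes as few of these as possible to obtain the rounded histogram of $P_A^x$. She can then order the pairs so that their first components form the same sequence $a_0,\dots,a_{M-1}$ for all $y$. The second components define $g_y$. A uniformly chosen pair had distribution $P^{xy}$ before the changes, so the same protocol has error at most $\e$. It costs at most $10n|\mathcal A|/\e^2$ boxes. Exchanging the roles of the players completes the proof of~(\ref{eq:up2}).
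\end{proof}

\section{Lower bounds on the cost}\label{sec:lower}

We now consider an arbitrary protocol with $k$ boxes for the system $D_{n,d}$ of Example~\ref{ex:hard}. The usual argument~\cite{kklr,twb} treats Alice's complete transcript as a message from which Bob's output can be computed for every $y$. Those outputs contain at most $n\log d$ bits. To obtain a bound linear in $d$, we look at Bob's conditional output distributions while Alice is only partly done.

Fix $\lambda$. A {\em record} $\omega$ is a set of boxes, together with an input and an output on Alice's side for each of them. It does not include an order, so there are $5^k$ records. Let $p_\omega^y$ be Bob's output distribution on input $y$ when the boxes in $\omega$ answer him as the record dictates and the others give independent fair bits. This distribution does not depend on $x$.

If Alice uses one more box, then $p_\omega^y$ is the average of the two distributions that can result. Indeed, averaging over her output gives Bob a fair bit from that box, whatever the two inputs are. Her run is a sequence of records $\omega_0=\emptyset,\omega_1,\dots,\omega_k$. Along it, $p_{\omega_t}^y$ is a martingale, which ends in a point mass at Bob's output $B_y$. In particular, one run of Alice defines all of $B_0,\dots,B_{n-1}$.

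If the protocol has error at most $\e$, comparing $B_0$ and $B_y$ with Alice's output gives
\begin{equation}\label{eq:agree}
\Pr[B_y\ne\pi_y(B_0)]\le2\e
\end{equation}
for all $x$ and $y$, on average over $\lambda$.

\subsection{Zero-error protocols}

Call a record $\omega$ {\em varied} if no value occurs more than $2d/3$ times among the $d$ entries of $p_\omega^0$.

\begin{lem}\label{lem:varied}
If $p_\emptyset^0$ is uniform, then for every $x$ some run of Alice passes through a varied record.
\end{lem}

\begin{proof}
Suppose not. Then each reachable record has a dominant value, which is shared by more than $2d/3$ entries. For a record and its two successors, some entry takes the dominant value in all three. The dominant value is therefore a martingale. But it starts at $1/d$ and always ends at $0$.
\end{proof}

\begin{thm}\label{thm:exact}
For all $n,d\ge2$ we have $N_0(D_{n,d})\ge(n-1)d/5$. In particular, if $d$ is a power of two, then
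\[
nd/10\le N_0(D_{n,d})\le5nd.
\]
\end{thm}

\begin{proof}
Fix $\lambda$ so that $B_y=\pi_y(B_0)$ for all inputs and all runs. Every record reachable on input $x$ then satisfies
\begin{equation}\label{eq:cons}
p_\omega^y(\pi_y(a))=p_\omega^0(a)\quad\text{for all }y,a.
\end{equation}
The empty record satisfies this for every $x$, so $p_\emptyset^0$ is uniform. By Lemma~\ref{lem:varied}, every $x$ satisfies~(\ref{eq:cons}) with some varied record.

Fix a varied record $\omega$. Some union $Z$ of level sets of $p_\omega^0$ has size between $d/3$ and $2d/3$. To find one, take a level set of size at least $d/3$ if there is any, and otherwise add level sets until that size is reached. Under~(\ref{eq:cons}) the record determines $\pi_y(Z)$ for every $y$.

For $d/3\le m\le d/2$ we have $\binom dm\ge(d/m)^m\ge2^{d/2}$, because $m\log(d/m)$ is concave and at least $d/2$ at both ends. A uniformly random $x$ thus satisfies~(\ref{eq:cons}) with $\omega$ with probability at most $2^{-(n-1)d/2}$. It follows that $5^k\ge2^{(n-1)d/2}$, and $2\log5<5$. The upper bound is Theorem~\ref{thm:rational}.
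\end{proof}

\subsection{Approximate protocols}

The last argument is not robust, since a varied record may have a nearly uniform distribution. We will instead mark the moments at which the probability of an output moves while it is well above $1/d$. A good simulation must often mark $a$ for input $0$ and $\pi_y(a)$ for input $y$ at the same moment. A counting argument limits the number of such coincidences.

Consider a nonnegative martingale $U_0,\dots,U_k$ with constant $U_0$ and $U_{t+1}=U_t+\xi_t\Delta_t$. Here the $\xi_t$ are independent fair signs, and $\Delta_t$ depends only on earlier signs. Note that $|\Delta_t|\le U_t$. Let $\psi$ equal $1$ on the real interval $[2,7]$, vanish outside $(1,8)$, and interpolate linearly in between. Put
\[
s_t=\psi(U_t)^2\Delta_t^2/64\le1.
\]
Let $\tau_0,\dots,\tau_{k-1}$ be uniform on $(0,1)$, independent of each other and of the signs. We say that $U$ is {\em marked} at time $t$ if $\tau_t<s_t$.

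\begin{lem}\label{lem:marks}
The marks have the following properties.
\begin{enumerate}
\item[(a)] The expected number of marks is at most $U_0/2$.
\item[(b)] If $U_0<3$, and $U_k$ is always $0$ or at least $7$, then some mark occurs with probability at least $U_0/390$.
\item[(c)] Let $V$ be a second such martingale, with the same $\xi_t$ and $\tau_t$, and let $\eta=\E|U_k-V_k|$. The expected number of times at which exactly one of $U,V$ is marked is at most $6\sqrt{(U_0+V_0)\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi(z)=z^2$ for $|z|\le16$, and $\phi(z)=32|z|-256$ otherwise. This function is convex and at most $32|z|$. A symmetric step $\pm\Delta$ never decreases its expectation. It increases the expectation by $\Delta^2$ if both possible results have absolute value at most $16$. With $q_t=\Delta_t^2\,\mathbf 1[U_t\le8]$ we obtain
\begin{equation}\label{eq:qv}
\E\sum_tq_t\le32U_0-\phi(U_0)\le\min(32U_0,256).
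\end{equation}
The bound $256$ also holds for the remaining sum, conditioned on the past at any stopping time. Since $s_t\le q_t/64$, claim (a) follows.

For (b), let $T$ be the first time with $U_T\ge3$. Then $U_T<6$, and if there is no such time, $U_k=0$. By optional stopping, $T$ exists with probability at least $U_0/6$. Condition on the past at $T$. Continue until $U$ leaves $(2,7)$ or a marked step has been taken, and call that time $T'$. Let $\mu$ be the probability of a mark in this period. Without a mark we have $|U_{T'}-U_T|\ge1$, so
\[
\mu=\E\sum_{T\le t<T'}s_t=\frac{\E(U_{T'}-U_T)^2}{64}\ge\frac{1-\mu}{64}.
\]
Thus $\mu\ge1/65$, which proves (b).

For (c), let primes denote the quantities that belong to $V$, and put $R_t=U_t-V_t$. If $U_t\le V_t$, we write $\psi(U_t)\Delta_t-\psi(V_t)\Delta'_t$ as
\[
\psi(V_t)(\Delta_t-\Delta'_t)+(\psi(U_t)-\psi(V_t))\Delta_t.
\]
The first term vanishes unless $U_t,V_t\le8$, and the second vanishes unless $U_t\le8$. The case $V_t<U_t$ is symmetric. As $\psi$ is $1$-Lipschitz,
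\begin{align*}
64\bigl(\sqrt{s_t}-\sqrt{s'_t}\bigr)^2\le{}&2(\Delta_t-\Delta'_t)^2\,\mathbf 1[U_t,V_t\le8]\\
&+2\min(1,R_t^2)(q_t+q'_t).
\end{align*}
If $U_t,V_t\le8$, both possible values of $R_{t+1}$ have absolute value at most $16$. The first terms on the right therefore have expected sum at most $2\E\phi(R_k)\le64\eta$.

By Doob's inequality, $|R_t|$ ever exceeds $\zeta$ with probability at most $\eta/\zeta$. Applying~(\ref{eq:qv}) from the first such time gives
\begin{align*}
\E\sum_t\min(1,R_t^2)q_t
&=\int_0^1 2\zeta\;\E\sum_t\mathbf 1[|R_t|>\zeta]\,q_t\,d\zeta\\
&\le512\,\eta,
\end{align*}
and likewise for $q'_t$. Altogether, $\E\sum_t(\sqrt{s_t}-\sqrt{s'_t})^2\le33\eta$. By (a), $\E\sum_t(\sqrt{s_t}+\sqrt{s'_t})^2\le U_0+V_0$. The quantity in (c) equals $\E\sum_t|s_t-s'_t|$, so the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

From now on suppose that the protocol has error at most $\e_0=10^{-10}$. We have not tried to optimize the constants. Let $x$ and $y\in\{1,\dots,n-1\}$ be uniformly random, and fix $\lambda$ so that~(\ref{eq:agree}) holds on average over them.

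For the next two lemmas let $K=2^{32}$, assume $d\ge7K$, and write $d'=d/K$. For all inputs of Bob, including $0$, we mark the martingales
\[
U_t^{y,b}=d'\,p_{\omega_t}^y(b)
\]
with the same thresholds $\tau_t$, chosen independently of $x$. Let $C_t^y$ be the set of $b$ for which $U^{y,b}$ is marked at time $t$. A mark requires $U_t^{y,b}>1$, so $|C_t^y|\le d'$. Put $W=\sum_t|C_t^0|$.

We say that a pair $(y,a)$ with $y\ge1$ is {\em found} at time $t$ if
\[
a\in C_t^0,\qquad\pi_y(a)\in C_t^y,\qquad|C_t^y|\le2|C_t^0|.
\]
Let $F$ be the number of distinct pairs found during Alice's run.

\begin{lem}\label{lem:many}
We have $\E W\le d'/2$ and $\E F\ge(n-1)d'/1000$.
\end{lem}

\begin{proof}
Since $\sum_bU_0^{y,b}=d'$ for every $y$, the first claim follows from Lemma~\ref{lem:marks}(a).

The set $H=\{a:U_0^{0,a}\ge3\}$ does not depend on $x$ and has at most $d'/3$ elements. The distribution of $B_y$ does not depend on $x$ either. Hence
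\[
p_\emptyset^0(H)\le\Pr[B_y\in\pi_y(H)]+2\e_0=\frac{|H|}d+2\e_0\le\frac12.
\]
Applying Lemma~\ref{lem:marks}(b) to all $a\notin H$ gives
\[
\E\Bigl|\bigcup_tC_t^0\Bigr|\ge d'/780.
\]

By~(\ref{eq:agree}), $\E\sum_a|U_k^{0,a}-U_k^{y,\pi_y(a)}|\le4\e_0d'$. We apply Lemma~\ref{lem:marks}(c) for each $x,y,a$, and then the Cauchy-Schwarz inequality. This bounds the symmetric differences:
\[
\E\sum_t|\pi_y(C_t^0)\,\triangle\,C_t^y|\le6\sqrt{2d'\cdot4\e_0d'}\le17\sqrt{\e_0}\,d'.
\]
For fixed $t$ and $y$, the number of $a\in C_t^0$ for which $(y,a)$ is not found at time $t$ is at most $|\pi_y(C_t^0)\,\triangle\,C_t^y|$. This is immediate if $|C_t^y|\le2|C_t^0|$. Otherwise the symmetric difference has more than $|C_t^0|$ elements. Therefore
\[
\E F\ge(n-1)d'\Bigl(\frac1{780}-17\sqrt{\e_0}\Bigr)\ge\frac{(n-1)d'}{1000}.\qedhere
\]
\end{proof}

To bound $F$ from above we must account for the order in which Alice uses the boxes, since it may depend on $x$. Describing the whole order would lose a factor $\log k$. As in a chaining argument, we group the times by the size of $C_t^0$ and describe only as much of the order as each group needs.

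\begin{lem}\label{lem:few}
We have
\[
\E F\le6(k+1)(1+\log\log d)+(n-1)d'/2000.
\]
For scheduled protocols the term $\log\log d$ can be omitted.
\end{lem}

\begin{proof}
Fix the thresholds. A {\em move} is a pair of records $(\omega,\omega')$ in which $\omega'$ extends $\omega$ by one box. The sets $C_t^y$ are determined by the move $(\omega_t,\omega_{t+1})$, without reference to $x$. We may thus speak of the sets $C^y$ of any move. A {\em chain} is a sequence of moves in which the first record of each move equals or extends the second record of the previous one.

Let $\Lambda\ge32$ be a power of two. Fix a chain $\Gamma$ all of whose moves satisfy $|C^0|\le2^{-\Lambda}d$. Let $W_\Gamma$ be the sum of $|C^0|$ over its moves. Let $F_\Gamma$ be the number of distinct pairs found at its moves, which is a function of $x$.

Consider the triples $(y,a,b)$ with $y\ge1$ such that some move of $\Gamma$ has $a\in C^0$, $b\in C^y$ and $|C^y|\le2|C^0|$. Their number is
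\[
G\le2(n-1)2^{-\Lambda}d\,W_\Gamma.
\]
If $F_\Gamma\ge s$, then $s$ of them satisfy $\pi_y(a)=b$. Any $s$ given triples do so with probability at most $(e/d)^s$. This is because the $\pi_y$ are independent and $d(d-1)\cdots(d-m+1)\ge(d/e)^m$ for $m\le d$. Hence, for every integer $s\ge1$,
\[
\Pr[F_\Gamma\ge s]\le\binom Gs\Bigl(\frac ed\Bigr)^s\le\Bigl(\frac{15(n-1)W_\Gamma}{2^\Lambda s}\Bigr)^s.
\]
It follows that
\begin{equation}\label{eq:chain}
F_\Gamma\le6(k+1)+15(n-1)2^{-\Lambda/2}W_\Gamma,
\end{equation}
except with probability at most $2^{-3\Lambda(k+1)}$.

Call $\Gamma$ a {\em $\Lambda$-chain} if, in addition, it has at most $4^\Lambda$ moves. To describe a chain, we give four data for each box that occurs in it: its input, its output, the first move whose second record contains it, and whether it is the box added by that move. There are thus at most $(8\cdot4^\Lambda+1)^k\le2^{3\Lambda k}$ different $\Lambda$-chains. So~(\ref{eq:chain}) holds for all $\Lambda$ and all $\Lambda$-chains at once, except for a fraction $\sum_\Lambda2^{-3\Lambda}\le K^{-2}$ of the inputs $x$.

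Take an $x$ that is not exceptional, and any run. Since $|C_t^0|\le2^{-32}d$, each time $t$ with $C_t^0\ne\emptyset$ satisfies
\[
4^{-\Lambda}d<|C_t^0|\le2^{-\Lambda}d
\]
for exactly one $\Lambda\in\{32,64,\dots\}$. At most $\log\log d$ values of $\Lambda$ occur. Let $W_\Lambda$ be the contribution to $W$ of the times with value $\Lambda$. There are at most $4^\Lambda W_\Lambda/d$ such times, so their moves can be divided into at most $1+W_\Lambda/d$ different $\Lambda$-chains. Summing~(\ref{eq:chain}) yields
\[
F\le6(k+1)\Bigl(\log\log d+\frac Wd\Bigr)+\frac{15(n-1)W}{\sqrt K}.
\]
For exceptional $x$ we use $F\le(n-1)d$. The claim follows by taking expectations, since $\E W\le d'/2$ and $7.5/\sqrt K+1/K\le1/2000$.

In a scheduled protocol, Alice's whole run is one of only $4^k$ chains. We apply~(\ref{eq:chain}) with $\Lambda=32$ directly to these. Its derivation did not use a bound on the number of moves, and the exceptional fraction is again at most $K^{-2}$.
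\end{proof}

\begin{thm}\label{thm:approx}
There is a constant $c>0$ such that, for all $n,d\ge2$,
\[
N_{\e_0}(D_{n,d})\ge\frac{c\,nd}{\log\log(2d)}.
\]
Every scheduled protocol for $D_{n,d}$ with error at most $\e_0$ uses at least $c\,nd$ boxes.
\end{thm}

\begin{proof}
Without boxes we would have $\Pr[B_y=\pi_y(B_0)]=1/d$, contradicting~(\ref{eq:agree}). So $k\ge1$, and $k+1\le2k$. For $d\ge7K$, both claims now follow from Lemmas~\ref{lem:many} and~\ref{lem:few}.

For $d<7K$ it suffices to show $k=\Omega(n)$. By Markov's inequality, with probability at least $1/2$ Alice's final record satisfies $B_y=\pi_y(B_0)$ for at least three quarters of the inputs $y\ge1$. For a fixed complete record and random $x$, these events are independent and have probability $1/d\le1/2$. By Hoeffding's inequality, three quarters of them occur with probability at most $e^{-(n-1)/8}$. There are $4^k$ complete records, so $4^ke^{-(n-1)/8}\ge1/2$.
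\end{proof}

For Boolean functions, a deterministic protocol with $t$ bits of communication can be replaced by $2^t$ PR boxes~\cite{kklr}. No bound of this kind holds for larger output alphabets.

\begin{cor}\label{cor:bit}
For every $k$ there is a system that can be simulated exactly with shared randomness and one bit of communication, but not to error $\e_0$ with $k$ PR boxes.
\end{cor}

\begin{proof}
Take $D_{2,d}$ with $d$ large. The players draw $b$ from shared randomness, Bob sends $y$, and Alice outputs $\pi_y^{-1}(b)$. The second claim follows from Theorem~\ref{thm:approx}.
\end{proof}

\section{Conclusions}

The PR box is an efficient unit of bipartite nonlocality. Fix an error $0<\e\le\e_0$, and consider the systems whose smaller input alphabet has size $n$ and whose smaller output alphabet has size $d$. By Theorems~\ref{thm:general} and~\ref{thm:approx}, their worst-case cost under scheduled protocols is $\Theta(nd)$, with a constant that depends on $\e$. Arbitrary wirings can save at most a factor of order $\log\log d$.

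Three quantitative questions remain. We do not know whether the factor $\log\log d$ can be removed from Theorem~\ref{thm:approx}. Some dependence on $\e$ is unavoidable~\cite{dupuis}, but we do not claim that the exponent $3$ in~(\ref{eq:up1}) is optimal. Finally, our hard system gives Alice exponentially many inputs, so the cost may be lower when both input alphabets are small.

Our results concern two players. For three or more, bipartite resources do not suffice even approximately~\cite{cr}, and the search for a multipartite unit proposed in~\cite{fw} is not addressed here.

\end{document}
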